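\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Frechet}{Fr\'echet}

\title{A short proof of the lower bound for multilevel stabbing\\
and range searching among curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afshani and Driemel proved that the space/query-time trade-off for stabbing
$t$-tuples of planar slabs on a pointer machine worsens by nearly a
logarithmic factor per level. They deduced the same bound for range searching
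under the \Frechet{} distance. We give a short, self-contained proof. It
replaces their coloring, random pruning and case analysis by one application
of the pigeonhole principle to $t+1$ ranges.

The resulting bound is also slightly stronger: query time $Q(n)+O(k)$, for
output size $k$, requires space at least
$(n/Q(n))^2\log^{t-1}(n/Q(n))/t^{3t+o(t)}$. This implies both of their bounds
and removes a factor of $\log\log n$ per level.
\end{abstract}

\section{Introduction}

A basic task for a database of trajectories is to list the stored curves that
lie within a given \Frechet{} distance of a query curve. Such a query imposes
several geometric conditions at once. The usual tool for this is a multilevel
data structure, which enforces one condition per level and typically pays a
logarithmic factor for each~\cite{Mat93,Chan12}.

\begin{question}
Must the trade-off between space and query time lose a logarithmic factor for
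every independent condition in the query?
\end{question}

Afshani and Driemel~\cite{AD18} showed that, up to $\log\log n$ factors, it
must. They isolated the \emph{multilevel stabbing problem}, proved a lower
bound for it, and transferred the bound to curves. The purpose of this paper is
to give a simpler proof of these lower bounds. We do not revisit their data
structures.

\section{Definitions and Problem Statement}

A \emph{slab} is the closed region between two parallel lines in the plane. A
\emph{$t$-slab} $\bs=(s^{(1)},\dots,s^{(t)})$ is a tuple of $t$ slabs, and a
\emph{$t$-point} $\bp=(p^{(1)},\dots,p^{(t)})$ is a tuple of $t$ points. We
write $\bp\in\bs$ if $p^{(j)}\in s^{(j)}$ at every \emph{level} $j$. Thus $\bs$
is a Cartesian product in $\R^{2t}$.

\begin{problem}[Multilevel Stabbing]\label{prob:stab}
Preprocess $n$ $t$-slabs so that those containing a query $t$-point can be
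reported.
\end{problem}

The \emph{continuous \Frechet{} distance} of two curves is the infimum, over
all ways of traversing both from start to end continuously and without
backtracking, of the largest distance between simultaneous positions. In the
\emph{discrete} version the positions are vertices, and each step advances one
or both curves by one vertex.

\begin{problem}[\Frechet{} Queries]\label{prob:frechet}
Given $\rho>0$ and $n$ planar polygonal curves with at most $t_s$ vertices
each, preprocess the curves so that those within (discrete or continuous)
\Frechet{} distance $\rho$ of a query curve with at most $t_q$ vertices can be
reported.
\end{problem}

\paragraph{The pointer machine model.}
A data structure is a rooted directed graph of constant out-degree, each node
of which holds at most one input element. Its space is the number of nodes. A
query follows pointers from the root until it has seen a copy of every element
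of its output, and its time is the number of nodes visited. All other
computation is free, so the time needed for a query depends only on its output
set. In a query time $Q(n)+O(k)$, $k$ is the output size, the hidden constant
is absolute, and $1\le Q(n)<n$.

\section{Related Work}

Pointer machine lower bounds for range reporting go back to
Chazelle~\cite{Cha90} and to Chazelle and Rosenberg~\cite{CR96}. We use
Afshani's volume argument for stabbing problems~\cite{Afs12}, as
does~\cite{AD18}. Afshani and Cheng~\cite{AC23} simplified and sharpened the
lower bound for simplex range reporting, which has no independent levels. Chan
and Zheng~\cite{CZ23} showed that logarithmic factors can be avoided when the
inner levels solve strictly easier problems than the outer one. Blank and
Driemel~\cite{BD24} obtained lower bounds for one-dimensional curves from
orthogonal problems. We know of no proof of the multilevel stabbing bound other
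than that of~\cite{AD18}.

Our point set comes from the lattice of integers of a totally real number
field. Such \emph{admissible} lattices are classical, and Frolov~\cite{Fro76}
used them for numerical integration; see also~\cite{KOU16}.

\section{Our Results}

\begin{theorem}\label{thm:stab}
There is a function $f(t)=t^{3t+o(t)}$ such that the following holds for all
$t\ge1$ and $n$. If Problem~\ref{prob:stab} can be solved on a pointer machine
with space $S(n)$ and query time $Q(n)+O(k)$, then
\begin{equation}\label{eq:main}
 S(n)\ \ge\ \frac1{f(t)}\left(\frac n{Q(n)}\right)^{2}
 \left(\ln\frac n{Q(n)}\right)^{t-1}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:frechet}
The bound \eqref{eq:main} also holds for Problem~\ref{prob:frechet}, with any
$t\le\min(t_s/2,\,t_q)$ in the discrete case and any
$t\le\min(t_s/4,\,t_q/2)$ in the continuous case.
\end{theorem}

For comparison, write $Q=Q(n)$. The two bounds of~\cite{AD18} are
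\[
 \Omega\Big(\frac nQ\Big)^{2}\,\frac{1}{2^{O(2^t)}}
 \left(\frac{\log(n/Q)}{\log\log n}\right)^{t-1}
 \qquad\text{and}\qquad
 \Omega\Big(\frac nQ\Big)^{2}\,
 \Theta\!\left(\frac{\log(n/Q)}{t^{3+o(1)}\log\log n}\right)^{t-1-o(1)},
\]
with $t\le\min(t_s/4,\,t_q/2)$ for curves. The first follows from
\eqref{eq:main} because $f(t)\le2^{O(2^t)}$. The second follows because
$f(t)=(t^{3+o(1)})^{t-1}$ for $t\ge2$. (If the base of its last factor is below
$1$, the second bound claims at most $\Omega((n/Q)^2)$. This is \eqref{eq:main}
for one level, which is a special case of $t$ levels.)

\section{Outline of the Proofs}

We keep the general plan of~\cite{AD18}. The input consists of $r\approx Q(n)$
tilings of the unit cube, each by about $m\approx n/r$ translates of one
$t$-slab. The slopes and thicknesses of each tiling are read off a well-spread
point set. The volume argument then asks us to show that any few tiles have a
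small intersection. For two tiles the natural bound is $m^{-2}$ divided by the
product of the $t$ differences of slopes, whatever the thicknesses are. A key
observation of~\cite{AD18} is that a third, thinner slab can improve on this.

To exploit it, Afshani and Driemel discretize the thicknesses into colors,
prune the colors at random unless $2^t$ tiles are intersected, and treat equal
and distinct colors in separate cases. We let the thicknesses vary
continuously. By the pigeonhole principle, any $t+1$ tiles include a pair for
which a third tile gains a factor \emph{exponential} in the distance between
the pair's log-thicknesses. Since $e^x\ge x$, this gain is at least a product
of $t-1$ coordinate differences. So the log-thicknesses behave like $t-1$
additional slopes, each ranging over an interval of length $(\ln m)/t$. This is
where the $t-1$ logarithmic factors come from.

\paragraph{Organization.}
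Section~\ref{sec:construction} builds the input,
Section~\ref{sec:reporting} proves Theorem~\ref{thm:stab}, and
Section~\ref{sec:frechet} proves Theorem~\ref{thm:frechet}. We use only
textbook facts: the irreducibility of $1+X+\dots+X^{p-1}$ for prime $p$,
Hadamard's determinant inequality, and the prime number theorem. The last is
needed only to estimate $f(t)$.

\section{Lower Bounds}

\subsection{Definitions}

The slab $\{(x,y):\beta\le y-\alpha x\le\beta+\tau\}$ has \emph{slope}
$\alpha$, \emph{offset} $\beta$ and (vertical) \emph{thickness} $\tau$. Queries
come from $U=([0,1]^2)^t$. Given a finite set of $t$-slabs, a $t$-point is
\emph{generic} if at no level it lies on the boundary of one of their slabs.
Almost every point of $U$ is generic.

Let $d$ be the least integer with $d\ge2t-1$ for which $2d+1$ is prime, and put
$\Delta=(4d)^{d/2}$. The prime number theorem gives $d=2t+o(t)$, and so
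$\Delta=t^{t+o(t)}$.

\subsection{The Construction}\label{sec:construction}

\begin{lemma}\label{lem:construction}
For every integer $r\ge1$ and real $m>1$ there is a set $\cR$ of at most
$3^trm$ $t$-slabs, with all slopes in $[0,1]$, such that
\begin{enumerate}
\item[(i)] every generic point of $U$ lies in exactly $r$ members of $\cR$, and
\item[(ii)] the intersection of $U$ with any $t+1$ members of $\cR$ has volume
at most
\[
 v=\frac{2\Delta r}{m^2}\left(\frac{2t^2}{\ln m}\right)^{t-1}.
\]
\end{enumerate}
\end{lemma}

The proof uses a well-spread point set and two elementary facts.

\subsubsection{The Parametric Points}

\begin{lemma}\label{lem:points}
There are $r$ points in $[0,1]^{2t-1}$ such that any two of them, $\phi$ and
$\psi$, satisfy $\prod_{j=1}^{2t-1}|\phi^{(j)}-\psi^{(j)}|\ge1/(\Delta r)$.
\end{lemma}

\begin{proof}
Let $p=2d+1$ and $\zeta=e^{2\pi i/p}$. Let $A$ be the real $d\times d$ matrix
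with entries $A_{jh}=\zeta^{jh}+\zeta^{-jh}$. For a nonzero $a\in\R^d$ put
$g(X)=\sum_{h=1}^da_h(X^h+X^{p-h})$, so that
$(Aa)_j=g(\zeta^j)=g(\zeta^{p-j})$.

The polynomial $g(X)/X$ is nonzero and has degree less than $p-1$. It cannot
vanish at all of $\zeta,\dots,\zeta^{p-1}$, so $A$ is invertible. If
$a\in\Z^d$, it vanishes at none of them, since they are the roots of the
irreducible polynomial $1+X+\dots+X^{p-1}$. In that case
\[
 \prod_{j=1}^d(Aa)_j^2=\prod_{j=1}^{p-1}g(\zeta^j)
\]
is nonzero. It is also an integer, being a symmetric integer polynomial in the
roots of a monic integer polynomial. Hence any two points of the lattice
$A\Z^d$ span an axis-parallel box of volume at least $1$.

Since $|A_{jh}|\le2$, Hadamard's inequality gives $|\det A|\le\Delta$. A
translate of an axis-parallel cube of volume $\Delta r$ contains, on average,
$\Delta r/|\det A|\ge r$ lattice points. Take $r$ lattice points in one
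translate and rescale it to $[0,1]^d$. Any two of them now span a box of volume
at least $1/(\Delta r)$. Finally, keep only the first $2t-1$ coordinates. This
deletes factors that are at most $1$.
\end{proof}

\noindent\emph{Remark.}
The arXiv version of~\cite{AD18} uses digit reversal for this step. As written,
that construction does not have the required property, because of carries. The
binary palindromes $01\cdots10$ and $10\cdots01$ differ by $3$, so they give two
points of the $N\times N$ grid that span area $9$ rather than $\Omega(N)$. The
lattice avoids this problem.

\subsubsection{Finding a Thin Slab}

\begin{observation}\label{obs:area}
Let $s_a,s_b,s_c$ be slabs, not necessarily distinct, with slopes
$\alpha_a,\alpha_b,\alpha_c$ and thicknesses $\tau_a,\tau_b,\tau_c$, where
$\alpha_a\ne\alpha_b$. Then
$\area(s_a\cap s_b)=\tau_a\tau_b/|\alpha_a-\alpha_b|$. If moreover
$\tau_c\le\eta\min(\tau_a,\tau_b)$, then
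\[
 \area(s_a\cap s_b\cap s_c)\le2\eta\,\frac{\tau_a\tau_b}{|\alpha_a-\alpha_b|}.
\]
\end{observation}

\begin{proof}
The map $(x,y)\mapsto(y-\alpha_ax,\,y-\alpha_bx)$ multiplies areas by
$|\alpha_a-\alpha_b|$ and sends $s_a\cap s_b$ to a $\tau_a\times\tau_b$
rectangle. For the second claim, the triangle inequality and symmetry let us
assume $|\alpha_a-\alpha_c|\ge|\alpha_a-\alpha_b|/2$. Apply the first claim to
$s_a\cap s_c$ and use $\tau_c\le\eta\tau_b$.
\end{proof}

\begin{lemma}\label{lem:pigeon}
Let $w_1,\dots,w_{t+1}\in\R^t$ have equal coordinate sums. Then there are
indices $a\ne b$, an index $c$ and a coordinate $h$ such that
\[
 w_c^{(h)}\ \ge\ \max\big(w_a^{(h)},w_b^{(h)}\big)+\frac{\|w_a-w_b\|_1}{2t}.
\]
\end{lemma}

\begin{proof}
Let $u$ be the coordinatewise maximum of the $w_i$. The $t+1$ vectors $u-w_i$
are nonnegative and have a common coordinate sum $D$, so each has a coordinate
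that is at least $D/t$. For two of them, say $u-w_a$ and $u-w_b$, this is the
same coordinate $h$. Choose $c$ with $w_c^{(h)}=u^{(h)}$, and note that
$\|w_a-w_b\|_1\le2D$.
\end{proof}

\subsubsection{The Final Construction}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
Write the $i$th point of Lemma~\ref{lem:points} as
$(\alpha_i^{(1)},\dots,\alpha_i^{(t)},z_i^{(1)},\dots,z_i^{(t-1)})$, and set
\[
 w_i^{(j)}=\frac{\ln m}{t}\,z_i^{(j)}\quad(j<t),\qquad
 w_i^{(t)}=\ln m-\sum_{j<t}w_i^{(j)},\qquad
 \tau_i^{(j)}=e^{-w_i^{(j)}}.
\]
Then $\tau_i^{(j)}\le1$ for all $j$, and $\prod_j\tau_i^{(j)}=1/m$.

On the unit square we have $|y-\alpha_i^{(j)}x|\le1$. So the square is covered
by $\lceil2/\tau_i^{(j)}\rceil\le3/\tau_i^{(j)}$ consecutive slabs of slope
$\alpha_i^{(j)}$ and thickness $\tau_i^{(j)}$. The products of these slabs over
$j=1,\dots,t$ form the $i$th \emph{tiling}: at most $3^tm$ $t$-slabs that cover
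$U$ and have disjoint interiors. Let $\cR$ be the union of the $r$ tilings.
Different tilings have different slopes, so (i) holds.

For (ii), take $t+1$ members of $\cR$. If two belong to the same tiling, the
volume is zero. Otherwise, apply Lemma~\ref{lem:pigeon} to their vectors $w_i$
to get $a,b,c,h$, and put $\eta=\exp(-\|w_a-w_b\|_1/(2t))$. Then
$\tau_c^{(h)}\le\eta\min(\tau_a^{(h)},\tau_b^{(h)})$. Use the second claim of
Observation~\ref{obs:area} at level $h$ and the first claim at all other
levels. This bounds the volume by
\[
 2\eta\prod_{j=1}^t
 \frac{\tau_a^{(j)}\tau_b^{(j)}}{|\alpha_a^{(j)}-\alpha_b^{(j)}|}
 \ =\ \frac{2\eta}{m^2\prod_{j=1}^t|\alpha_a^{(j)}-\alpha_b^{(j)}|}.
\]
Since $e^x\ge x$,
\[
 \frac1\eta\ \ge\ \prod_{j=1}^{t-1}\frac{|w_a^{(j)}-w_b^{(j)}|}{2t}
 \ =\ \left(\frac{\ln m}{2t^2}\right)^{t-1}
 \prod_{j=1}^{t-1}|z_a^{(j)}-z_b^{(j)}|.
\]
By Lemma~\ref{lem:points}, the $t$ differences of $\alpha$'s and the $t-1$
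differences of $z$'s have product at least $1/(\Delta r)$. Hence the volume is
at most $v$.
\end{proof}

\subsection{Multilevel Reporting Lower Bound}\label{sec:reporting}

The next lemma is Afshani's volume argument~\cite{Afs12}. We include a proof
for completeness.

\begin{lemma}\label{lem:volume}
Let $\cR$ be a finite set of $t$-slabs such that every generic point of $U$
lies in exactly $r$ of them, and any $\ell$ of them intersect $U$ in volume at
most $v$, where $\ell$ divides $r$. If a data structure of space $S$ answers
every generic query in $U$ in time $O(r)$, then $S\ge r/(2^{O(\ell)}v)$.
\end{lemma}

\begin{proof}
A generic query explores a directed tree with at most $Cr$ nodes, for a
constant $C$. Call a set of $\ell$ members of $\cR$ a \emph{cluster} if they
are all stored in one directed tree of the data structure with at most
$4C\ell+1$ nodes. Such a tree is determined by its top node and, in preorder,
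$O(1)$ bits per node saying which pointers it uses. It has $2^{O(\ell)}$
subsets of nodes. So there are at most $2^{O(\ell)}S$ clusters.

Given a generic query, mark one node of its tree for each of the $r$ outputs.
Walk around the tree in depth-first order, in at most $2Cr$ steps, and cut the
walk into $r/\ell$ pieces, each containing the first visits to $\ell$ marked
nodes. At least half of the pieces have at most $4C\ell$ steps, and each of
these yields a different cluster. Thus almost every point of $U$ lies in the
intersection of at least $r/(2\ell)$ clusters, counted separately. Integrating
over $U$ gives $r/(2\ell)\le2^{O(\ell)}Sv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Write $Q=Q(n)$. We take $f(t)=K^tt^{2t}\Delta=t^{3t+o(t)}$ for a large constant
$K$. If $n/Q<12^{2t}$, the right side of \eqref{eq:main} is at most
$12^{4t}(5t)^{t-1}/f(t)\le1$, and there is nothing to prove. Otherwise, set
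\[
 r=(t+1)\lceil Q\rceil,\qquad m=\frac{n}{12^tQ}\ \ge\ \sqrt{n/Q}.
\]
Lemma~\ref{lem:construction} gives at most $3^trm\le n$ $t$-slabs. Pad them to
exactly $n$ with $t$-slabs of slope $0$ that miss $U$. A generic query in $U$
takes time $Q+O(r)=O(r)$, so Lemma~\ref{lem:volume} with $\ell=t+1$ gives
\[
 S(n)\ \ge\ \frac r{2^{O(t)}v}
 \ \ge\ \frac{m^2(\ln m)^{t-1}}{2^{O(t)}t^{2t}\Delta}
 \ \ge\ \frac{(n/Q)^2\,(\ln(n/Q))^{t-1}}{2^{O(t)}t^{2t}\Delta}.\qedhere
\]
\end{proof}

\subsection{The Lower Bound for \Frechet{} Queries}\label{sec:frechet}

We now prove Theorem~\ref{thm:frechet}. By scaling, assume $\rho=1$. Let $\cR$
be the input used above. The generic points of $U$ have finitely many different
output sets, so there is a finite set $P$ of generic points that realizes them
all. We will map each $\bs\in\cR$ to an input curve and each $\bp\in P$ to a
query curve, so that
\begin{equation}\label{eq:reduction}
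 \bp\in\bs\quad\Longleftrightarrow\quad
 \text{the two curves are at \Frechet{} distance at most }1.
\end{equation}
This suffices. Query time depends only on the output set, so a data structure
for the curves answers every generic stabbing query in $U$ in time $Q(n)+O(k)$,
and the proof of Theorem~\ref{thm:stab} applies to it.

Both maps depend on a parameter $\eps>0$. As $P$ and $\cR$ are finite, it is
enough to prove \eqref{eq:reduction} for one pair $(\bp,\bs)$ and all
sufficiently small $\eps$. As in~\cite{AD18}, we replace slabs by pairs of
disks in the discrete case, and query points by edges in the continuous case.
Encoding the two ends of an interval by vertices displaced by $\pm1$ also
appears in~\cite{BD24}.

\subsubsection{Discrete \Frechet{} queries}

A slab is the intersection of two halfplanes
$\{p:\langle p-b,\nu\rangle\ge0\}$ with $\|\nu\|=1$. Give each such halfplane
the \emph{center} $c=\eps b+\nu$. Then
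\[
 \|\eps p-c\|^2=1-2\eps\langle p-b,\nu\rangle+\eps^2\|p-b\|^2 .
\]
So if $p$ is not on the boundary line and $\eps$ is small, $p$ lies in the
halfplane exactly when $\|\eps p-c\|\le1$.

The input curve lists, for $j=1,\dots,t$, the two centers of $s^{(j)}$
translated by $(3j,0)$. It has $2t$ vertices. The query curve has the $t$
vertices $\eps p^{(j)}+(3j,0)$. If $\bp\in\bs$, pair the $j$th query vertex
with both centers of level $j$; all paired distances are at most $1$. If
$\bp\notin\bs$, some center is farther than $1$ from the query vertex of its
own level. It is also at distance at least $2-O(\eps)>1$ from all the others.
This proves \eqref{eq:reduction}.

\subsubsection{The continuous case}

Let $p^{(j)}=(x_j,y_j)$, and let $s^{(j)}$ have slope $\alpha_j\in[0,1]$,
offset $\beta_j$ and thickness $\tau_j$. Let $F:[0,2t-1]\to[-1,1]$ be linear
between consecutive integers, with $F(2j-2)=y_j$ and $F(2j-1)=y_j-x_j$. This
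function is $2$-Lipschitz. At $\xi_j=2j-2+\alpha_j$ its value is
$y_j-\alpha_jx_j$, so
\[
 \bp\in\bs\quad\Longleftrightarrow\quad
 \beta_j\le F(\xi_j)\le\beta_j+\tau_j\ \text{ for all }j.
\]
The query curve is the graph of $\eps F$, which has $2t$ vertices. The input
curve has $4t$ vertices, namely, for $j=1,\dots,t$,
\[
 (2j-2,\,0),\qquad(\xi_j,\ \eps\beta_j+1),\qquad
 (\xi_j,\ \eps(\beta_j+\tau_j)-1),\qquad(2j-1,\,0).
\]

Suppose that $\bp\in\bs$. Match each point of the input curve to the point of
the query curve with the same abscissa. This matching is continuous and
monotone. For small $\eps$ the vertical distance is at most $1$ at every input
vertex. Since $F$ is linear over each input edge, it is at most $1$ everywhere.

Suppose that $\bp\notin\bs$, say $F(\xi_j)=\beta_j-\gamma$ with $\gamma>0$. The
case $F(\xi_j)>\beta_j+\tau_j$ is symmetric. The vertex $(\xi_j,\eps\beta_j+1)$
lies $1+\eps\gamma$ above the graph of the $2\eps$-Lipschitz function $\eps F$.
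So the vector $(X,Y)$ from any point of the query curve to this vertex
satisfies $Y+2\eps|X|\ge1+\eps\gamma$. By the Cauchy--Schwarz inequality its
length is at least $(1+\eps\gamma)/\sqrt{1+4\eps^2}$, which exceeds $1$ for
small $\eps$. This proves \eqref{eq:reduction}, and with it
Theorem~\ref{thm:frechet}. \qed

\section{Conclusions}

For every fixed $t$, a pointer machine structure for multilevel stabbing needs
space $\Omega((n/Q)^2\log^{t-1}(n/Q))$, and the same bound holds for both kinds
of \Frechet{} queries. Two questions remain.
\begin{enumerate}
\item Is $t-1$ the right exponent of the logarithm? The standard multilevel
partition tree loses a logarithmic factor per level in both space and query
time, which is more than \eqref{eq:main} requires.
\item How small can $f(t)$ be? One factor of about $t^t$ comes from each of the
lattice, the pigeonhole step, and the range of the log-thicknesses.
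\end{enumerate}

\end{document}
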